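\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\lk}{lk}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{Alcove complexes and the Heawood bound in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $b(n)$ be the least second Betti number of a closed simply connected PL $4$-manifold in which the complete $2$-dimensional complex on $n$ vertices embeds piecewise linearly. We prove that $b(n)=n^3/60+O(n^2)$. Thus K\"uhnel's generalized Heawood inequality gives the right number of vertices in dimension four, up to an additive constant. The embeddings are assembled from complexes which arise from the alcoves of the affine braid arrangement.
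\end{abstract}

\section*{Introduction}

The map color theorem determines the largest complete graph that can be drawn on a given surface. Its analogue for manifolds of higher dimension is a problem of K\"uhnel. We begin by recalling both.

If the complete graph on $n$ vertices embeds in a closed surface with first mod $2$ Betti number $b_1$, then $\binom{n-3}{2}\le 3b_1$. This is Heawood's inequality. The substance of the map color theorem is that the inequality is sharp \cite{R}. Now let $K_n$ denote the simplicial complex consisting of all subsets of $[n]=\{1,\ldots,n\}$ with at most three elements. K\"uhnel \cite{Ku} conjectured a Heawood inequality in every even dimension. In dimension four it says that
\[
\binom{n-4}{3}\le 10\,b_2(M)
\]
whenever $K_n$ embeds in a closed simply connected $4$-manifold $M$.

Weaker inequalities were obtained in \cite{G}, \cite{PT} and \cite{DS}. The conjecture was proved by Adiprasito \cite{A} for embeddings which extend to triangulations; see also \cite{AH}. Equality is attained by the $5$-simplex boundary, by the $9$-vertex complex projective plane \cite{KB} and by the $16$-vertex $K3$ surface \cite{CK}. For large $n$ one easily embeds $K_n$ by spending a handle on each triangle, but this misses the bound by a constant factor. We know of no published construction which has the right leading term.

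This article is concerned with the sharpness of K\"uhnel's bound. Write $b(n)$ for the least value of $b_2(M)$, where $M$ runs over the closed simply connected PL $4$-manifolds in which $K_n$ embeds piecewise linearly. We show (Theorem \ref{main}) that
\[
b(n)=\frac{n^3}{60}+O(n^2).
\]
The error has the order of $b(n+1)-b(n)$ on average. Therefore the largest $n$ with $b(n)\le b$ is $(60b)^{1/3}+O(1)$ (Corollary \ref{heawood}). This falls short of an exact map color theorem: our constant is very large, and we do not decide whether equality holds for infinitely many $n$.

The construction has three parts. First, a $2$-complex may be embedded piece by piece, since the pieces can be glued at a cost proportional to their number of edges (Lemma \ref{glue}).

Second, the alcoves of the affine braid arrangement in $\RR^3$ give pieces with $80m^3$ triangles and $O(m^2)$ edges which lie in $4$-manifolds of Euler characteristic $8m^3+O(m^2)$ (Proposition \ref{block}). They play the part which the triangular embeddings of $K_{m,m,m}$ play in recursive constructions for surfaces \cite{GGS}. The idea of reading chambers as simplices and passing to a boundary comes from the sphere products of Klee and Novik \cite{KN}.

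Third, the triangles of $K_n$ have to be distributed among the pieces. We divide $[n]$ into a bounded number of classes. The triangles which meet three classes are handled by the decomposition theorem of Glock, K\"uhn, Lo and Osthus \cite{GKLO}. For those with two vertices in one class we use halves of the pieces and match the cuts (Proposition \ref{gadget}). The matching relies on the splitting and elimination technique from Keevash's work on designs \cite{Ke}.

\section{The Heawood Bound}

We first fix notation. All manifolds and embeddings are piecewise linear, and we refer to \cite{RS} for handles and general position. The number of $i$-dimensional faces of a simplicial complex $K$ is denoted by $f_i(K)$. All implied constants are absolute.

\begin{Theorem}[Adiprasito]\label{adi}
If a $2$-dimensional complex $K$ embeds in a closed orientable $4$-manifold $M$, then $f_2(K)\le 4f_1(K)+10\,b_2(M)$.
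\end{Theorem}

This is \cite[Corollary 4.8 and the remark following it]{A} for subcomplexes of triangulations of $M$, and by \cite{AP} every PL embedded complex is such a subcomplex. For $K=K_n$ it gives
\begin{equation}\label{lower}
60\,b(n)\ge n(n-1)(n-14).
\end{equation}
Our goal is the matching upper bound, whose proof does not use Theorem \ref{adi}.

\begin{Theorem}\label{main}
There is a constant $C$ such that $b(n)\le \frac{1}{10}\binom n3+Cn^2$ for all $n\ge3$. In particular $b(n)=n^3/60+O(n^2)$.
\end{Theorem}

For the proof we need a way of gluing embeddings. A \emph{model} is a pair $(Y,L)$, where $Y$ is a closed oriented $4$-manifold, possibly disconnected, and $L$ is a finite pure $2$-dimensional complex embedded in $Y$, with the following two properties.
\begin{enumerate}
\item[(M1)] The vertices $v$ of $L$ lie in disjoint $4$-balls $B_v$, and $B_v\cap L$ is a conical neighborhood of $v$ in $L$ whose base lies in $\partial B_v$.
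\item[(M2)] Outside these balls the edges $e$ of $L$ lie in disjoint tubes $[0,1]\times D_e$, where $D_e$ is a $3$-ball. The two ends of a tube lie in the boundaries of the corresponding balls $B_v$. The tube meets $L$ in the product of $[0,1]$ with the cone over a finite set $S_e\subset\partial D_e$, which has one point for each triangle containing $e$.
\end{enumerate}
Let $r(Y)$ be the sum, over the components of $Y$, of the least number of generators of the fundamental group. The \emph{cost} of the model is
\[
c(Y,L)=\chi(Y)+2r(Y)+6f_1(L).
\]
It is additive under disjoint unions. A single triangle in $S^4$ is a model of cost $20$. We call a simplicial map $L\to K$ of pure $2$-dimensional complexes an \emph{assembly} if it is injective on each face and bijective on the set of triangles.

\begin{Lemma}\label{glue}
Let $(Y,L)$ be a model and $\varphi\colon L\to K$ an assembly. Then $K$ embeds in a closed simply connected $4$-manifold $M$ with $b_2(M)\le c(Y,L)$.
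\end{Lemma}

\begin{proof}
Connected sums away from $L$ do not increase the cost, so we may assume that $Y$ is connected. Write $f_i=f_i(L)$ and note that $f_0\le f_1$. Remove the interiors of the balls $B_v$. This lowers $\chi$ by $f_0$.

Let $\varepsilon=\{x,y\}$ be an edge of $K$, with preimages $e_1,\ldots,e_k$. Parametrize their tubes so that the ends $\{0\}\times D_{e_i}$ lie over $x$, and orient $D_{e_i}$ so that the product orientation is that of $Y$. Let $D_\varepsilon$ be the oriented connected sum of the $D_{e_i}$, formed in their interiors. It is a $3$-sphere with $k$ holes. Replace the $k$ tubes by $[0,1]\times D_\varepsilon$. Embed the cone over $S_{e_1}\cup\cdots\cup S_{e_k}$ in $D_\varepsilon$, and replace the part of $L$ in the tubes by the product of this cone with $[0,1]$. Since $\chi(D_\varepsilon)=k$, the Euler characteristic is unchanged. The complement of the balls and tubes has the same fundamental group as $Y$, and $D_\varepsilon$ is simply connected, so at most $k-1$ generators are added.

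After doing this for every $\varepsilon$ we have an oriented manifold in which $K$, with conical neighborhoods of its vertices removed, is properly embedded. For a vertex $x$ of $K$, let $Z_x$ be the part of the boundary which comes from the spheres $\partial B_v$ with $\varphi(v)=x$. It contains a copy of the graph $\lk_K x$. It arises from these spheres by oriented $0$-surgeries, and there are at most $2f_1$ such surgeries altogether. So the components of the $Z_x$ are connected sums of copies of $S^1\times S^2$, with at most $2f_1$ summands in total.

Make each $Z_x$ connected by attaching $1$-handles, at most $f_0$ in total. Then turn it into a $3$-sphere by attaching one $2$-handle for each summand. By general position the attaching regions can be chosen disjoint from $\lk_K x$. Finally attach the cone over this $3$-sphere, which contains the cone over $\lk_K x$. The result is a closed oriented manifold $M'\supset K$ with
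\[
\chi(M')\le\chi(Y)+2f_1,\qquad r(M')\le r(Y)+2f_1 .
\]
Represent generators of $\pi_1(M')$ by disjoint circles which miss $K$, and do surgery on them. Each surgery raises $\chi$ by $2$. The resulting manifold $M$ is simply connected, and $b_2(M)=\chi(M)-2\le c(Y,L)$.
\end{proof}

\section{Alcove Complexes}

In this section we construct models whose cost is one tenth of their number of triangles, up to a term of lower order. We first define a simplicial complex and compute its links. Then we resolve its singularities.

An \emph{alcove} is a component of the complement in $\RR^4/\RR(1,1,1,1)$ of the hyperplanes $x_i-x_j\in\ZZ$. For $1\le i<j\le4$ and $c\in\ZZ$, let $(ij,c)$ denote the slab $c<x_i-x_j<c+1$. We call $ij$ its \emph{type} and $c$ its \emph{index}, and regard the six types as the edges of the complete graph on $\{1,2,3,4\}$. An alcove lies in exactly one slab of each type. It is \emph{even} if the sum of the six indices is even. On an alcove the points $x_1,\ldots,x_4\in\RR/\ZZ$ have a constant cyclic order. The two pairs which are not adjacent in this order are the \emph{diagonals} of the alcove.

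Let $\widetilde\Gamma$ be the infinite simplicial complex whose vertices are the slabs and whose facets are obtained as follows: take the six slabs of an even alcove and omit one whose type is a diagonal.

Neighboring alcoves have opposite parity. Hence a transposition of coordinates reverses the parity of all alcoves, and so does the translation by a unit vector. The even permutations and the integer translations with even coordinate sum therefore act on $\widetilde\Gamma$, and they are transitive on its vertices. So it suffices to describe the link of $v=(12,0)$. For $k,c\in\ZZ$ put
\begin{gather*}
p_{2k}=(13,-k),\qquad p_{2k+1}=(23,-k-1),\\
q_{2k}=(14,-k),\qquad q_{2k+1}=(24,-k-1),\qquad r_c=(34,c).
\end{gather*}
The tetrahedra $\tau_{\alpha\beta}=\{p_\alpha,p_{\alpha+1},q_\beta,q_{\beta+1}\}$ form the join of two infinite paths. For even $c$, let $\widetilde B_c$ be generated by those with $2c\le\alpha-\beta\le 2c+2$. The tetrahedra which lie in no $\widetilde B_c$ are those with $\alpha-\beta\equiv3\pmod 4$.

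\begin{Lemma}\label{link}
Each $\widetilde B_c$ is homeomorphic to $D^2\times\RR$. The link of $v$ in $\widetilde\Gamma$ is obtained from the join by replacing each $\widetilde B_c$ with the cone $r_c*\partial\widetilde B_c$.
\end{Lemma}

\begin{proof}
Order the tetrahedra of $\widetilde B_c$ by $\alpha+\beta$. A tetrahedron with $\alpha-\beta=2c$ or $2c+2$ is attached to the earlier ones along one triangle and brings a new vertex. A tetrahedron with $\alpha-\beta=2c+1$ is attached along two triangles and brings the new edge $\{p_{\alpha+1},q_{\beta+1}\}$. The two triangles of this tetrahedron which contain the new edge form a disc, and this disc separates the later tetrahedra from the rest. The part between any two such discs is a ball. This proves the first assertion. The boundary of $\widetilde B_c$ consists of the triangles
\begin{equation}\label{bd}
\begin{aligned}
&\{p_\alpha,q_\beta,q_{\beta+1}\},\ \{p_\alpha,p_{\alpha+1},q_{\beta+1}\}&&(\alpha-\beta=2c),\\
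&\{p_\alpha,p_{\alpha+1},q_\beta\},\ \{p_{\alpha+1},q_\beta,q_{\beta+1}\}&&(\alpha-\beta=2c+2).
\end{aligned}
\end{equation}

Now take a point $x$ of an alcove in the slab $v$, normalized so that $x_2=0$ and $x_1=\theta\in(0,1)$. Put $I_{2k}=(k,k+\theta)$ and $I_{2k+1}=(k+\theta,k+1)$, and let $x_3\in I_\alpha$ and $x_4\in I_\beta$. The slabs of the alcove are $v$, the four vertices of $\tau_{\alpha\beta}$, and some $r_c$. The triples $(\alpha,\beta,c)$ which occur are exactly those with $\alpha-\beta\in\{2c,2c+1,2c+2\}$. The sum of the indices is $c-\alpha-\beta-2$.

If $\alpha-\beta=2c+1$, then the diagonals are $12$ and $34$, and the alcove is even if and only if $\alpha-\beta\equiv3\pmod4$. It then contributes $\tau_{\alpha\beta}$ to the link.

In the other two cases the alcove is even if and only if $c$ is even. If $\alpha-\beta=2c$, the cyclic order is $2,4,3,1$ for even $\alpha$ and $1,4,3,2$ for odd $\alpha$. Either way the diagonals are the types of $p_{\alpha+1}$ and $q_\beta$. If $\alpha-\beta=2c+2$, then $3$ and $4$ change places, and the diagonals are the types of $p_\alpha$ and $q_{\beta+1}$. So these alcoves contribute exactly the joins of $r_c$ with the triangles \eqref{bd}.
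\end{proof}

Fix $m\ge3$, and let $\Gamma$ be the image of $\widetilde\Gamma$ when all indices are reduced modulo $2m$. It has $12m$ vertices and is connected. Two slabs with the same image differ by a translation in $2m\ZZ^4$. Hence the link of $v$ in $\Gamma$ is described by Lemma \ref{link}, with $\alpha,\beta$ taken modulo $4m$ and $c$ modulo $2m$. The join of the two paths becomes a $3$-sphere. The image $B_c$ of $\widetilde B_c$ is a ball with two disjoint boundary discs identified, that is, a solid torus. We obtain the following properties.
\begin{enumerate}
\item[(P1)] The link of an edge is a $2$-sphere if the two types share an element, and a torus otherwise. In particular the link of a triangle is a circle.
\item[(P2)] One can choose for each edge $e$ a ball or solid torus $H_e$ bounded by $\lk e$ with the following property. If in the link of a vertex $v$ we replace a small conical neighborhood of each vertex $w$ by $H_{\{v,w\}}$, then we obtain a $3$-sphere.

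Indeed, for $e=\{v,r_c\}$ take $H_e=B_c$. Its meridian is the essential simple closed curve in $\lk e$ which lifts to a closed curve in the link of a lift of $e$ to $\widetilde\Gamma$. This description does not depend on which endpoint of $e$ we start from.
\item[(P3)] $\Gamma$ is orientable.

Indeed, the types define a simplicial map to the boundary of a $5$-simplex which is injective on facets. It suffices to see that adjacent facets omit different types, since then the orientation pulls back. In the link of $v$, a tetrahedron $\tau_{\alpha\beta}$ is adjacent only to tetrahedra containing some $r_c$. By \eqref{bd}, the two triangles at an edge of $\partial B_c$ have as third vertices either a $p$ and a $q$, or two $p$'s or two $q$'s whose subscripts differ by $3$. In each case the types differ.
\item[(P4)] A vertex link has $4m^2+m\cdot16m=20m^2$ tetrahedra. Hence $f_4(\Gamma)=48m^3$ and $f_3(\Gamma)=120m^3$.
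\end{enumerate}

Call a triangle of $\Gamma$ \emph{generic} if its three types form a spanning tree. The other triangles at $v$ are $\{v,p_\alpha,p_{\alpha+1}\}$ and $\{v,q_\beta,q_{\beta+1}\}$, so there are only $32m^2$ of them in $\Gamma$. Let $L_m$ be the complex generated by the generic triangles.

The \emph{role} of a vertex is its type together with the parity of its index. Let $R$ be the set of the twelve roles. The translations in $2\ZZ^4$ change the three indices of a generic triangle by arbitrary even numbers. So there is a $3$-uniform hypergraph $H$ on $R$ such that the generic triangles are exactly the triples of vertices whose roles form a member of $H$.

In the link of $v$, the vertices $p_\alpha$ and $q_\beta$ are adjacent unless $\alpha-\beta\equiv1\pmod4$, and each $r_c$ with $c$ even is adjacent to all $p_\alpha$ and $q_\beta$. Thus $H$ does not depend on $m$, and we have:
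\begin{enumerate}
\item[(P5)] A pair of roles lies in $0$, $4$ or $8$ members of $H$. It lies in $4$ if the two types are distinct and share an element. Each role lies in $20$ members, and $|H|=80$. In particular $f_2(L_m)=80m^3$.
\end{enumerate}

Next we cut $L_m$ in two. Let $P$ and $P'$ be the even roles of types $13$ and $23$. Give the vertex of index $2a$ or $2a+1$ the \emph{coordinate} $a\in\ZZ_m$, except that for the role $P'$ the coordinate is $-a$. For $T\in H$, write
\[
\psi=x_1+x_2-2x_3
\]
as an integral combination of the three differences $x_i-x_j$ given by the types in $T$. Substituting the corresponding numbers $a$ for these differences gives a linear form $\lambda_T\colon\ZZ_m^3\to\ZZ_m$ in the coordinates. It is surjective, because $\psi(1,0,0,0)=1$. We call its value the \emph{level} of a triangle. We need two facts.
\begin{enumerate}
\item[(F1)] If $T=\{P,P',u\}$, then $\lambda_T=a-a'$, where $a$ and $a'$ are the coordinates at $P$ and $P'$.
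\item[(F2)] If $T=\{P,u,w\}$ and $T'=\{P',u,w\}$ both belong to $H$, then $\lambda_{T'}(a,y,z)=-\lambda_T(a,y,z)$.
\end{enumerate}
The first is clear. For the second, the forest formed by the types of $u$ and $w$ has two components, and it separates $3$ from both $1$ and $2$. So $x_1-x_2$ is a combination $\delta$ of the two corresponding differences, and
\[
\psi=2(x_1-x_3)-\delta=2(x_2-x_3)+\delta .
\]
Now (F2) follows from the sign in the coordinate at $P'$.

Let $J\subset\ZZ_m$ consist of the residues of the integers strictly between $0$ and $m/2$. Let $L_m^+$ and $L_m^-$ be generated by the generic triangles with level in $J$ and in $-J$, respectively. They have no triangle in common, and each has $40m^3-O(m^2)$ triangles.

\begin{Proposition}\label{block}
Each of the complexes $L_m$, $L_m^+\sqcup L_m^+$ and $L_m^-\sqcup L_m^-$ has a model of cost at most $8m^3+O(m^2)$.
\end{Proposition}

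\begin{proof}
For a nonempty face $F$ of $\Gamma$, let $N(F)$ be the star of its barycenter in the second barycentric subdivision. It is the product of a ball of dimension $\dim F$ with the cone over $\lk F$. By (P1) it is a handle of index $\dim F$ when $\dim F\ge2$. For each edge $e$ replace $N(e)$ by $[0,1]\times H_e$. By (P2) the boundary of each $N(v)$ then becomes a $3$-sphere, and we replace $N(v)$ by the cone over it. This gives a closed $4$-manifold $Y$, which is orientable by (P3).

The triangles at $e$ mark points of $\partial H_e$. Embed the cone over these points in $H_e$, multiply it by $[0,1]$, and take cones in the new vertex balls. This embeds the $2$-skeleton of $\Gamma$ in $Y$. Every pure $2$-dimensional subcomplex satisfies (M1) and (M2), with $D_e$ a small ball around the apex in $H_e$.

Let $N$ be the union of the new vertex and edge pieces. It has the homotopy type of the graph of $\Gamma$ with at most one $2$-cell added for each edge. Hence $\chi(N)$ and the number of generators of $\pi_1(N)$ are $O(m^2)$. The manifold $Y$ arises from $N$ by attaching handles of index at least $2$. So $r(Y)=O(m^2)$, and (P4) and (P5) give
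\[
\chi(Y)=80m^3-120m^3+48m^3+O(m^2)=8m^3+O(m^2).
\]
This settles the case of $L_m$.

We now treat $L_m^+$; the case of $L_m^-$ is the same. If a generic triangle lies in a facet, then its level is within bounded distance of $\psi(x)/2$ modulo $m$, for any point $x$ of an alcove which gives the facet. So the generic triangles in one facet have levels within bounded distance of each other. Every face of dimension $3$ or $4$ contains a generic triangle. Choose one by a rule depending only on the types, and call its level the level of the face. The translation by $(2,0,0,0)$ raises all levels by $1$. Hence the faces of each of these dimensions are equally distributed over the $m$ levels, and so are the generic triangles.

Let $\Delta$ be generated by the edges of $\Gamma$ and the facets which contain a triangle of $L_m^+$. It contains every face with level in $J$, and the levels of its faces are within bounded distance of $J$. So in each of the dimensions $2$, $3$, $4$ it contains half of the faces of $\Gamma$, up to $O(m^2)$. Let $V$ be the union of $N$ and the handles of the faces of $\Delta$. Then $V$ is a connected manifold with $L_m^+$ in its interior, $\chi(V)=4m^3+O(m^2)$, and $\pi_1(V)$ has $O(m^2)$ generators.

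Read dually, the closure of $Y\setminus V$ is built from $0$-, $1$- and $2$-handles. So the components of $\partial V$ correspond to the components of the adjacency graph of the facets outside $\Delta$. The adjacency graph of all facets is connected, since $\Gamma$ and the links of its vertices, edges and triangles are connected. Hence each of these components contains a facet adjacent to a facet of $\Delta$. Such a facet has level outside $J$ but within bounded distance of it, so there are $O(m^2)$ of them.

Add a collar to $V$ and take the double. It has Euler characteristic $8m^3+O(m^2)$, and by van Kampen's theorem its fundamental group has $O(m^2)$ generators. It is the required model of $L_m^+\sqcup L_m^+$.
\end{proof}

\section{Signed Labelings}

In this section we combine copies of $L_m^+$ and $L_m^-$ so that they cover triangles with two vertices in the same class, while all other cuts are matched.

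Choose disjoint infinite sets $\Lambda_u$ of \emph{labels}, one for each $u\in R$. A \emph{labeling} $\beta$ selects one label $\beta(u)\in\Lambda_u$ for each role $u$. Its \emph{triples} are the sets $\beta(T)$ with $T\in H$. A \emph{signed family} is a finite list of labelings, each with a sign. The \emph{weight} of a triple is the sum of the signs of the members in which it occurs. Two labels are \emph{adjacent} if some member contains both. The following lemma removes cancellations in the manner of \cite{Ke}.

\begin{Lemma}\label{clean}
Let $\cF$ be a signed family in which all weights are $0$ or $\pm1$. Call the labels used in $\cF$ old and all others new. Then there is a signed family $\cF'$ with the same weights such that:
\begin{enumerate}
\item[(a)] a triple of old labels occurs once if its weight is $\pm1$, and does not occur if its weight is $0$;
\item[(b)] a triple with a new label occurs twice, with opposite signs, or not at all;
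\item[(c)] the old labels in a member of $\cF'$ lie in one member of $\cF$, and so do the old labels adjacent to a given new label.
\end{enumerate}
\end{Lemma}

\begin{proof}
Identify $R$ with a subset of $\FF_{13}$. Let $\cC$ be the set of polynomials of degree at most $2$ over $\FF_{13}$, and $\cC'$ the set of monic cubics. Given thirteen labels for each role, indexed by $\FF_{13}$, we regard these polynomials as labelings. Every triple on these labels occurs exactly once in $\cC$ and exactly once in $\cC'$.

To \emph{split} a member $\beta$ of sign $\epsilon$, identify it with $0\in\cC$ and take all other labels unused. Replace $\beta$ by the members of $\cC'$ with sign $\epsilon$ and the members of $\cC\setminus\{0\}$ with sign $-\epsilon$. Each triple of $\beta$ keeps its occurrence and its sign. Every other triple involved is as in (b). Since a cubic has at most three roots, the member of $\cC'$ which contains a given triple of $\beta$ has no further label in common with $\beta$.

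The family $\cF$ satisfies (b) and (c). Suppose that the current family satisfies (b) and (c), and that an old triple $\tau$ occurs in a positive member $\beta_1$ and a negative member $\beta_2$. Split both. The two occurrences of $\tau$ now lie in members $\gamma_1$ and $\gamma_2$. The labels of $\gamma_1\setminus\tau$ and $\gamma_2\setminus\tau$ were created by different splittings, so none of the former is equal or adjacent to any of the latter.

Identify $\gamma_1$ with $0\in\cC$, and $\gamma_2$ with the cubic $g\in\cC'$ whose roots are the roles of $\tau$. Take all other labels unused. Replace $\gamma_1$ and $\gamma_2$ by the members of $\cC'\setminus\{g\}$ with sign $+$ and those of $\cC\setminus\{0\}$ with sign $-$. The two occurrences of $\tau$ disappear. The other triples of $\gamma_1$ and $\gamma_2$ keep their occurrences and signs. Any further triple involved contains an unused label, or meets both $\gamma_1\setminus\tau$ and $\gamma_2\setminus\tau$. It did not occur before, and it is now as in (b).

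Property (c) is also preserved. The old labels which lie in a member created in this step, or are adjacent to a label created in this step, all lie in $\beta_1$ or all lie in $\beta_2$. No two labels which existed before the step have become adjacent.

Each step lowers the number of occurrences of old triples, so we end with a family satisfying (a).
\end{proof}

Let $W$ be a finite set, and let $V_w$, $w\in W$, be disjoint copies of $\ZZ_m$. A map $\beta\colon R\to W$ \emph{induces} a map on the vertices of $L_m$: the vertex with role $u$ and coordinate $a$ goes to $a\in V_{\beta(u)}$. If $\beta$ carries a sign, we restrict the induced map to $L_m^+$ or $L_m^-$ accordingly. The \emph{box} of three distinct elements of $W$ is the set of triples with one point in each of the three sets. For distinct $U,y\in W$, the \emph{diagonal box} $UUy$ is the set of triples with two points in $V_U$ and one in $V_y$. For $S\subset W$ we put
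\[
\rho_{Uy}(S)=
\begin{cases}
1&\text{if $S=\emptyset$ or $S=\{y\}$,}\\
2&\text{if $S=\{U\}$ or $S=\{U,y\}$,}\\
0&\text{otherwise.}
\end{cases}
\]
We write $\deg_{\cB}S$ for the number of members of a hypergraph $\cB$ which contain $S$, and we put $(d_0,d_1,d_2)=(80,20,4)$.

\begin{Proposition}\label{gadget}
There are a finite set $W$, distinct elements $A,B,y_1,\ldots,y_4$ of $W$, a $3$-uniform hypergraph $\cB$ on $W$ and a finite list $\cG$ of signed maps $R\to W$, all independent of $m$, with the following properties.
\begin{enumerate}
\item[(G1)] The induced maps are injective on each triangle, and the images of all their triangles are distinct. These images lie in the boxes of the members of $\cB$ and the eight diagonal boxes $AAy_j$, $BBy_j$, and they cover all but $O(m^2)$ triples of these boxes.
\item[(G2)] For every $S\subset W$ with $|S|=i\le2$,
\[
2\deg_{\cB}S+\sum_{j=1}^4\big(\rho_{Ay_j}(S)+\rho_{By_j}(S)\big)\equiv0\pmod{2d_i}.
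\]
\end{enumerate}
\end{Proposition}

\begin{proof}
We write signed families as formal sums. Take labels $A,B,E\in\Lambda_P$ and $A',B',E'\in\Lambda_{P'}$, and labels $y_u,z_u\in\Lambda_u$ for each of the ten other roles $u$. Call a pair $\{u,w\}$ of these ten roles \emph{double} if both $\{P,u,w\}$ and $\{P',u,w\}$ belong to $H$. Let $\mathbf y$ be the partial labeling $u\mapsto y_u$. Let $\mathbf y^u$ and $\mathbf y^{uw}$ arise from it by using $z$ in place of $y$ at the indicated roles. Put
\[
\pi=\mathbf y+\sum_{\{u,w\}\text{ double}}(\mathbf y^u+\mathbf y^w-\mathbf y^{uw}-\mathbf y),
\qquad
\kappa=BE'+EB'-AE'-EA'.
\]
The restriction of $\pi$ to one role $u$ is $y_u$. Its restriction to a pair $\{u,w\}$ is $z_uy_w+y_uz_w-z_uz_w$ if the pair is double, and $y_uy_w$ otherwise. The restrictions of $\kappa$ to $P$ and $P'$ are $B-A$ and $B'-A'$, and its coefficients sum to $0$. Hence all weights of the product $\cF=\kappa\pi$ are $0$ or $\pm1$. Let $\cF'$ be given by Lemma \ref{clean}, and put
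\[
\cG=\cF'+AA'\mathbf y-BB'\mathbf y .
\]
Let $W$ be the set of labels used in $\cG$, with $A'$, $B'$, $E'$ identified with $A$, $B$, $E$. By (P5) there are four roles $u$ with $\{P,P',u\}\in H$. Let $y_1,\ldots,y_4$ be their labels $y_u$.

No member of $\cF$ contains two labels which are identified. By Lemma \ref{clean}(c) the same holds for $\cF'$, and no new label is adjacent to two identified labels. Hence a triple with a new label consists of three distinct elements of $W$ and is identified with no other triple. By (a) and (b), the following is a complete list of the triples in $\cG$, where $U$ stands for $A$ or $B$.
\begin{enumerate}
\item[(i)] The triples with a new label, and the triples $y_uy_wy_x$. Each occurs twice, with opposite signs.
\item[(ii)] The triples $Uy_uy_w$ or $U'y_uy_w$ for which $\{u,w\}$ is not double. Each occurs twice, with opposite signs: once in $\cF'$ and once in $UU'\mathbf y$.
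\item[(iii)] For a double pair $\{u,w\}$ and labels $\ell\in\{y_u,z_u\}$, $\ell'\in\{y_w,z_w\}$, the triples $U\ell\ell'$ and $U'\ell\ell'$. Each occurs once, and the two have the same sign.
\item[(iv)] The triples $UE'y_j$ and $EU'y_j$. Each occurs once, and the two have the same sign.
\item[(v)] The triples $UU'y_j$. Each occurs once.
\end{enumerate}
In (i) and (ii) the two occurrences cover the two disjoint halves of a box. The same is true of the two triples in (iii), by (F2), and of the two triples in (iv), by (F1). In each case at most $2m^2$ triples of the box are left over. Let $\cB$ consist of the corresponding three-element subsets of $W$. In (v), by (F1), we obtain the triples $\{a,a',y\}$ with $a,a'\in V_U$ and $a-a'\in J$, or those with $a-a'\in-J$. These cover all but $O(m^2)$ triples of $UUy_j$, each once. This proves (G1).

The left side of (G2) counts the triples $(\beta,T,\sigma)$ with $\beta\in\cG$ and $\sigma\subset T\in H$ such that $\beta$ maps $\sigma$ bijectively onto $S$. By (P5), $\deg_H\sigma$ is a multiple of $d_i$. So it suffices to show that each $\sigma$ with $\deg_H\sigma>0$ is mapped bijectively onto $S$ by an even number of members.

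The restriction of a signed family to such a $\sigma$ is determined by the weights. We may therefore compute it from $\kappa\pi+(AA'-BB')\mathbf y$. It is zero unless $\sigma=\{P,P'\}$. In that case it is $\kappa+AA'-BB'$, in which the two terms giving the same pair of distinct elements of $W$ have the same coefficient. In both cases the number is even.
\end{proof}

\section{Decomposition of the Complete Complex}

It remains to distribute the triangles of $K_n$. We use the case $p=1$ of \cite[Theorem 1.1]{GKLO}. By (P5) it reads as follows for our hypergraph $H$.

\begin{Theorem}[Glock, K\"uhn, Lo and Osthus]\label{design}
There are $\gamma>0$ and $s_0$ with the following property. Let $G$ be a $3$-uniform hypergraph on $s\ge s_0$ vertices in which every pair lies in at least $(1-\gamma)s$ members. Suppose that $d_i$ divides $\deg_GS$ for every set $S$ of $i\le2$ vertices. Then $G$ is a disjoint union of copies of $H$.
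\end{Theorem}

Fix an integer $g\equiv1\pmod{240}$ with $g\ge|W|$ and $g>2/\gamma$. Then fix a power $t$ of $2$ which is large compared with $g$ and $s_0$, and put $s=2gt$. Consider a set of $s$ elements, divided into $g$ \emph{groups}, each of which consists of two \emph{halves} identified with $\FF_t$. A \emph{placement} is an injection of $W$ into this set. It carries the hypergraph $\cB$ and the eight diagonal boxes of Proposition \ref{gadget} along with it.

\begin{Lemma}\label{place}
There are an even number of placements and a collection of copies of $H$ such that:
\begin{enumerate}
\item[(a)] the diagonal boxes of the placements are the $UUy$ with $U$ and $y$ in different groups, each taken once;
\item[(b)] the images of $\cB$ and the copies of $H$ partition the three-element sets which do not lie in one group.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assign distinct elements $\xi_h\in\FF_t$ to the $2g$ halves $h$. For each group, divide the other $g-1$ groups into pairs. Call a group together with one of its pairs a \emph{frame}, and assign distinct elements $c_f\in\FF_t$ to the frames $f$.

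Given a frame $f$, assign $A$ and $B$ to the halves of its first group, and $y_1,\ldots,y_4$ to the halves of the other two groups. Assign the remaining elements of $W$ to halves of further groups, all distinct. For $a,b\in\FF_t$, define a placement by sending the element assigned to $h$ to the point $c_f\xi_h^2+a\xi_h+b$ of $h$. This gives $t^2$ placements for each frame, so their number is even.

Two values at distinct points determine $a$ and $b$, which proves (a). Two distinct polynomials of degree at most $2$ agree in at most two points, so the images of $\cB$ are disjoint. No member of an image lies in one group. Let $\cB^*$ be the union of the images, and let $G$ consist of the three-element sets which lie neither in one group nor in $\cB^*$. We check the hypotheses of Theorem \ref{design}.

A pair lies in at most one placement of each frame. So it lies in at least $s-2t-g^2|W|\ge(1-\gamma)s$ members of $G$.

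Put $k=s-2t$. Then $480$ divides $k$, and $4$ divides $s$. Sum (G2) over all placements. By (a), the terms $\rho$ add up to $sk$ for the empty set and to $3k$ for a point. They add up to $0$ for a pair in one group, and to $4$ for any other pair. Hence $d_i$ divides $\deg_{\cB^*}S$, except that $\deg_{\cB^*}S\equiv2\pmod4$ for a pair $S$ meeting two groups. In the same four cases, the number of three-element sets which contain $S$ and do not lie in one group is
\[
\frac{sk(s+2t-3)}{6},\qquad\frac{k(s+2t-3)}{2},\qquad k,\qquad s-2 .
\]
The first three numbers are divisible by $80$, $20$ and $4$, and the last is congruent to $2$ modulo $4$. So $d_i$ divides $\deg_GS$ in all cases, and Theorem \ref{design} gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{glue} it suffices to find a model $(Y,L)$ and an assembly $L\to K_n$ with
\[
c(Y,L)\le\tfrac1{10}\tbinom n3+Cn^2 .
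\]
We use induction on $n$. For $n<3s$ take a separate copy of $S^4$ for each triangle. This suffices if $C\ge10s$.

Let $n\ge3s$ and $m=\lfloor n/s\rfloor$. Choose $s$ disjoint $m$-element subsets of $[n]$. Identify each with $\ZZ_m$, and index them by the $s$ elements of Lemma \ref{place}. Each copy of $H$ in that lemma induces a map $L_m\to K_n$. Each placement, composed with the members of $\cG$, induces maps $L_m^\pm\to K_n$. Since the number of placements is even, the copies of $L_m^+$ can be grouped in pairs, and so can the copies of $L_m^-$. The number of all these maps is independent of $n$. By Proposition \ref{block}, their sources together have a model whose cost is at most one tenth of their number of triangles, plus $O(n^2)$.

By (G1) and Lemma \ref{place}, these triangles have distinct images. None of the images lies in the union of the subsets belonging to one group. Among the triangles of $K_n$ which do not lie in such a union, only $O(n^2)$ are missed; this includes the triangles through the fewer than $s$ unused vertices. Give each missed triangle its own copy of $S^4$, at cost $20$.

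The union of the subsets belonging to one group has $2tm\le n/g$ vertices, and we apply the induction hypothesis to each of these $g$ unions. The disjoint union of all the models admits an assembly onto $K_n$. Its cost is at most
\[
\tfrac1{10}\tbinom n3+C_0n^2+gC(n/g)^2 ,
\]
where $C_0$ depends on neither $n$ nor $C$. So $C=\max\{10s,2C_0\}$ has the required property. The second assertion of the theorem follows from \eqref{lower}.
\end{proof}

For $b\ge0$, let $N(b)$ be the largest $n$ such that $K_n$ embeds in a closed simply connected $4$-manifold with second Betti number at most $b$. Theorem \ref{main} gives $60\,b(n)\le(n+20C)^3$, and \eqref{lower} gives $60\,b(n)\ge(n-14)^3$. Thus we obtain:

\begin{Corollary}\label{heawood}
For all $b\ge0$,
\[
(60b)^{1/3}-20C-1\le N(b)\le(60b)^{1/3}+14 .
\]
In particular, the number of vertices allowed by K\"uhnel's inequality in dimension four is attained up to an additive constant.
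\end{Corollary}

\end{document}
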